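\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}

\begin{document}

\title[$n$-Lie algebras are Jacobian up to solvability]{$n$-Lie algebras, Jacobian identities and solvable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq3$ and let the base field have characteristic zero. We prove that every multilinear identity of the Jacobian bracket generates a solvable ideal, of bounded derived length, in every $n$-Lie algebra. No finiteness condition is imposed. More precisely, a multilinear polynomial generates solvable ideals of bounded length throughout a variety if and only if it vanishes on those of the four algebras $O^n,S^n,W^n,SW^n$ that lie in the variety. This determines all verbally prime varieties of $n$-Lie algebras, and shows that Engel $n$-Lie algebras are solvable. For $n=3$, all four algebras are obtained from Poisson and transposed Poisson algebras. We also show that a simple $n$-Lie superalgebra with an even bracket, of any dimension, has zero odd part. For such brackets this answers a question of Cantarini and Kac.
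\end{abstract}

\subjclass[2020]{17A42, 17A30, 17A65, 17A70, 17B63}
\keywords{$n$-Lie algebra, Jacobian, polynomial identity, verbally prime variety, superalgebra, transposed Poisson algebra}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

This paper determines how far an arbitrary $n$-Lie algebra can be from the ones given by determinants of derivations.

We begin with the basic notion, due to Filippov~\cite{Fi}.

\begin{defi}
An {\bf $n$-Lie algebra} is a vector space $L$ with an alternating $n$-linear bracket such that all the operators
$$\rho(x_1,\dots,x_{n-1}):y\mapsto[x_1,\dots,x_{n-1},y]$$
are derivations of the bracket. For an ideal $I$, put $I^{(0)}=I$ and $I^{(\ell+1)}=[I^{(\ell)},\dots,I^{(\ell)}]$. The ideal is {\bf solvable} if $I^{(\ell)}=0$ for some $\ell$, and {\bf perfect} if $I^{(1)}=I$.
\end{defi}

For $n\geq3$, examples are hard to find. The first one was the Jacobian bracket of Nambu mechanics~\cite{Na}. Dzhumadil'daev~\cite{Dz} built $3$-Lie algebras from strong Poisson algebras. Bai, Bai, Guo and Wu~\cite{BBGW} built them from transposed Poisson algebras equipped with a derivation or an involution. These constructions lead repeatedly to the following algebras.

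\begin{defi}\label{de:standard}
The {\bf standard} $n$-Lie algebras over a field $K$ are:
\begin{enumerate}
\item $O^n=K^{n+1}$ with the vector product;
\item the {\bf Jacobian algebra} $S^n=K[[x_1,\dots,x_n]]/K$ with $[f_1,\dots,f_n]=\det(\partial_if_j)$;
\item $W^n=K[[x_1,\dots,x_{n-1}]]$, whose bracket is the determinant with rows $(f_j)$, $(\partial_1f_j)$, \dots, $(\partial_{n-1}f_j)$;
\item $SW^n=K[[x]]^{n-1}$ with $[u_1,\dots,u_n]=\sum_j(-1)^{n-j}\det(u_1,\dots,\widehat{u_j},\dots,u_n)\,u_j'$.
\end{enumerate}
\end{defi}

Over an algebraically closed field of characteristic zero, Ling~\cite{Li} proved that $O^n$ is the only simple algebra of finite dimension. Cantarini and Kac~\cite{CK} proved that the standard algebras are the only simple linearly compact ones, even among superalgebras. They asked whether other kinds of simple algebras appear when the topology is dropped, and in particular whether there is a simple superalgebra with nonzero odd part~\cite[Appendix A]{CK}. Recent work treats the simplicity of the known constructions and the relations among them~\cite{CCOT,COT,Ma}.

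We show that the standard algebras govern all $n$-Lie algebras, whether simple or not. If $f$ is a multilinear polynomial in the bracket, the span $f(L)$ of its values on $L$ is an ideal.

\begin{thm}\label{thm:main}
Let $n\geq3$, let $\cV$ be a variety of $n$-Lie algebras over a field of characteristic zero, and let $f$ be a multilinear polynomial. The following are equivalent.
\begin{enumerate}
\item There is $\ell$ such that $f(L)^{(\ell)}=0$ for all $L\in\cV$.
\item The polynomial $f$ vanishes on every standard algebra that belongs to $\cV$.
\end{enumerate}
In particular, for each multilinear identity $f$ of $S^n$ there is $\ell$ such that $f(L)^{(\ell)}=0$ in every $n$-Lie algebra $L$.
\end{thm}

Thus an $n$-Lie algebra without nonzero solvable ideals satisfies all identities of the Jacobian. Nothing of this kind holds for $n=2$, as free Lie algebras show. The theorem also gives the counterpart of Kemer's classification of verbally prime associative varieties~\cite{Ke}, with a finite list in place of his infinite series.

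The proof has three ingredients, each of independent interest.

First, in Section~\ref{sec:odd}, we use the sandwich theorem of Kostrikin and Zelmanov to show that inner derivations with two odd arguments act nilpotently. It follows that simple $n$-Lie superalgebras are purely even (Theorem~\ref{thm:even}). This argument uses no classification. Cantarini and Kac remark that they have no such a priori proof even in the linearly compact case.

Second, in Section~\ref{sec:growth}, we prove that the exponential generating function of the multilinear dimensions of the free $n$-Lie algebra is entire (Theorem~\ref{thm:growth}). In this respect all $n$-Lie algebras behave like Lie algebras with a nontrivial identity, for which see~\cite{Ra}. This produces operators of finite rank in certain prime superalgebras.

Third, in Section~\ref{sec:points}, we pass from solutions of the Pl\"ucker relations to linearly compact superalgebras, where the classification of~\cite{CK} applies.

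Section~\ref{sec:proof} combines these ingredients, and Section~\ref{sec:cons} gives consequences. Superalgebras are needed even though Theorem~\ref{thm:main} concerns ordinary algebras. This use of them goes back to Kemer~\cite{Ke} and Zelmanov~\cite{Ze}.

\smallskip
\noindent{\bf Notations.}
All fields have characteristic zero, and $n\geq3$. A {\bf superalgebra} is an $n$-Lie superalgebra $L=L_\ev\oplus L_\od$ with an even bracket. Ideals are graded and elements are homogeneous unless stated otherwise. Multilinear formulas are written for even elements and extended by the Koszul sign rule. We write $\Lambda$ for the free unital supercommutative algebra on countably many even and countably many odd generators. Note that $\Lambda\ot\Lambda\cong\Lambda$.

\section{Identities and odd elements of $n$-Lie superalgebras}
\label{sec:odd}

This section collects the identities we need and applies them to simple superalgebras.

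\subsection{Identities for inner derivations}

We call $\rho(X)$, for $X\in L^{n-1}$, a {\bf block} with entries $X$. For a subspace $I$, let $\g(I)\subseteq\operatorname{End}L$ be the span of the blocks with entries in $I$, and let $A^+(I)$ be the nonunital associative algebra it generates. Put $\g=\g(L)$. Let $A$ be the unital algebra generated by $\g$, and $A_m$ the span of the products of at most $m$ blocks. The ideals of $L$ are its $A$-submodules. For $D\in\g$ we have
$$[D,\rho(x_1,\dots,x_{n-1})]=\sum_i\rho(x_1,\dots,Dx_i,\dots,x_{n-1}).$$
Fixing $n-k$ even arguments of the bracket gives a $k$-Lie superalgebra.

For $a=(a_1,\dots,a_n)$, write $[a]$ for its bracket. Let $D_i=D_i(a)$ be the operator $y\mapsto[a_1,\dots,a_{i-1},y,a_{i+1},\dots,a_n]$, which is a block up to sign.

\begin{lem}\label{lem:id}
A monomial with two brackets vanishes when alternated in $n+1$ of its variables. In particular, it vanishes when one odd element occurs in it $n+1$ times. Moreover, for $X\in L^{n-2}$,
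\begin{align}
\rho(X,[a])&=\sum_iD_i\,\rho(X,a_i),\label{eq:1}\\
[X,[a],y]&=\sum_i[X,D_iy,a_i],\quad\text{that is,}\quad\rho(X,[a])=-\sum_i\rho(X,a_i)D_i,\label{eq:2}\\
2\rho(X,[a])&=\sum_i[D_i,\rho(X,a_i)].\label{eq:3}
\end{align}
\end{lem}

\begin{proof}
By \cite[Theorem 1.3]{FHSW}, the multilinear part of degree $2n-1$ of the free $n$-Lie algebra is the Specht module with columns of lengths $n$ and $n-1$. This gives the first assertion. Eq.~\eqref{eq:2} is its instance for the variables $a_1,\dots,a_n,y$. Eq.~\eqref{eq:1} says that $x\mapsto[X,x,y]$ is a derivation. Adding the two gives Eq.~\eqref{eq:3}.
\end{proof}

By Eq.~\eqref{eq:1}, a block with entries in the subalgebra generated by a set $E$ is a combination of products of blocks with entries in $E$. In particular, a multilinear polynomial in $x_1,\dots,x_p,z$ has the form $u(x_1,\dots,x_p)z$, where $u$ is a combination of products of blocks in the $x_i$. We call $u$ an {\bf operator polynomial}.

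\begin{lem}\label{lem:absorb}
Let $I$ be an ideal. Every block with an entry in $I^{(1)}$ lies in $\g(I)$, and
$$\g(I^{(1)})\,\g\subseteq\g(I)+\g(I)^2.$$
Consequently $\g(I^{(m)})A_m\subseteq\sum_{l=1}^{m+1}\g(I)^l$. If $I$ is perfect, then $A^+(I)$ is a two-sided ideal of $A$.
\end{lem}

\begin{proof}
The first assertion follows from Eq.~\eqref{eq:3} and $[\g,\g(I)]\subseteq\g(I)$. Now let $(X,t)$ have entries in $I^{(1)}$, and take $a=(Y,t)$ with $Y\in L^{n-1}$ in Eq.~\eqref{eq:2}. Then
$$\rho(X,t)\rho(Y)=-\rho(X,[a])-\sum_{i<n}\rho(X,a_i)D_i.$$
Since $X$ is nonempty, every block on the right has an entry in $I^{(1)}$. This proves the inclusion, and the rest follows by induction.
\end{proof}

\subsection{A nilpotency lemma}

An element $c$ of a Lie algebra is a {\bf sandwich} if $(\ad c)^2=0$. This implies $(\ad c)(\ad x)(\ad c)=0$ for all $x$, and the commutator of two sandwiches is a sandwich. The theorem of Kostrikin and Zelmanov~\cite{KZ} states that \emph{a Lie algebra generated by finitely many sandwiches is nilpotent}.

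Taking direct products shows that the nilpotency class is bounded in terms of the number of generators. Let $c_1,\dots,c_s$ be sandwiches of a Lie algebra. Straighten a product of operators $\ad c_i$ into ordered monomials in the finitely many nonzero commutators of the $c_i$. Each exponent is at most one, and the total degree is preserved. So all products longer than a bound depending only on $s$ vanish.

We apply this to a Lie algebra of vector fields, a variant of the construction in~\cite{CK}.

\begin{lem}\label{lem:nil}
For each $s$ there is $\nu(s)$ with the following property. Given $s$ even blocks in a superalgebra, each with at least two odd entries, every product of $\nu(s)$ of them, with repetitions allowed, is zero.
\end{lem}

\begin{proof}
Replacing $L$ by $L\ot\Lambda$, it suffices to show that the products vanish on $Y=L_\od$. Let $\mathfrak b$ be the span of the symmetric bilinear maps $(x,x')\mapsto[X,x,x']$ on $Y$, where $X\in L^{n-2}$ has odd total parity. Let $\mathfrak L$ be the space of polynomial maps $F:Y\to Y$ such that
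$$F'(y)\in\g_\ev|_Y,\qquad F''(y)\in\mathfrak b,\qquad\forall y\in Y.$$
Then $\mathfrak L$ is closed under translations and under the bracket $[F,G]=G'F-F'G$. Indeed, $\g_\ev$ preserves $\mathfrak b$, and for $v\in Y$ we have $F''(y)(v,\cdot)\in\g_\ev|_Y$ and $F'''(y)(v,\cdot,\cdot)\in\mathfrak b$.

For an odd integer $k$ with $3\leq k\leq n$ and for $e\in L_\ev^{\,n-k}$, put
$$c_e(y)=[e,y,\dots,y]\qquad(k\text{ copies of }y).$$
We claim that $c=c_e$ is a sandwich of $\mathfrak L$. The value of $(\ad c)^2F$ at $y$ depends only on the $2$-jet of $F$ at $y$. So there are three cases to check.

If $F$ is constant, this value is a sum of double brackets in the $k$-Lie superalgebra obtained by fixing $e$. Each contains $y$ exactly $2k-2\geq k+1$ times, so it vanishes by Lemma~\ref{lem:id}.

If $F\in\g_\ev$, then $[F,c_e]$ is a combination of fields $c_{e'}$, where $e'$ differs from $e$ in one entry. Fix the common entries. Then $[c_e,c_{e'}](y)$ is a sum of double brackets in a $(k+1)$-Lie superalgebra, each containing $y$ exactly $2k-1\geq k+2$ times. So it vanishes.

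If $F(x)=[X,x-y,x-y]$, the value is $2[X,c(y),c(y)]$. Apply Eq.~\eqref{eq:2} with $a=(e,y,\dots,y)$. Each $D_ic(y)$ is a double bracket in a $k$-Lie or $(k+1)$-Lie superalgebra, containing $y$ at least $2k-1$ times. Again it vanishes, and the claim follows.

An even block with at least two odd entries has the form $\pm\rho(e,y_1,\dots,y_{k-1})$. As a linear field on $Y$, it is a multiple of $\partial_{y_1}\cdots\partial_{y_{k-1}}c_e$. By interpolation it is a combination of translates of $c_e$, whose number is bounded in terms of $n$. These translates are sandwiches. The adjoint action of a linear field on the constant fields is, up to sign, its action on $Y$. The lemma now follows from the preceding discussion.
\end{proof}

\subsection{Simple superalgebras}

\begin{lem}\label{lem:finite}
Let $H$ be a simple superalgebra. There are finitely many blocks $P_j,P_j'$ such that $H=\sum_j[P_j,P_j']H$. In particular, $H=\sum_iB_iH$ for finitely many blocks $B_i$.
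\end{lem}

\begin{proof}
Take $v\neq0$. Then $v\in[Av,\dots,Av]$, and this relation already holds in a finitely generated subalgebra $H'$. The ideal $J$ of $H'$ generated by $v$ is therefore perfect. By Eq.~\eqref{eq:1}, every block with an entry in $J$ maps $H$ into $\g(J)H$. Since $n\geq3$, such blocks span a space containing $[\g,\g(J)]$. Hence $\g(J)H$ is an ideal of $H$. It contains $J$, so it equals $H$.

Thus $H$ is the sum of the images of the finitely many blocks in the generators of $H'$. By Eq.~\eqref{eq:3}, each of these is a sum of commutators of blocks.
\end{proof}

\begin{thm}\label{thm:even}
Every simple superalgebra $H$ has $H_\od=0$.
\end{thm}

\begin{proof}
Suppose $H_\od\neq0$. Let $\n$ be the span of the even blocks with at least two odd entries, and $\n^+$ the nonunital algebra it generates. Put $Z=[H_\od,\dots,H_\od]\cap H_\ev$. Both $\n$ and $Z$ are stable under $\g_\ev$. The subspace $H_\od+[H_\od,H,\dots,H]$ is an ideal, so
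\begin{equation}\label{eq:H0}
H_\ev=\n H_\ev+Z.
\end{equation}

Write $H=\sum B_iH$, and let $E=E_\ev\cup E_\od$ be the set of entries of the $B_i$. We examine the contribution of each $B_i$ to $H_\ev$. If $B_i$ is odd, then $B_iH_\od\subseteq\n E_\ev+Z$. If $B_i$ is even and has an odd entry, then $B_i\in\n$. If all entries of $B_i$ are even, then $B_iH_\ev\subseteq\g_\ev e$ for one of its entries $e$. By Eq.~\eqref{eq:H0}, $e=\sum N_jc_j+z$ with $N_j\in\n$, $c_j\in H_\ev$ and $z\in Z$. Hence
$$\g_\ev e\subseteq\sum\n c_j+\sum N_jH_\ev+Z.$$
Altogether there are a finite set $E'\subseteq H_\ev$ and finitely many $N_j\in\n$ with
$$H_\ev=\n E'+Z+\sum N_jH_\ev.$$
Iterating this and using Lemma~\ref{lem:nil} gives $H_\ev=\n^+E'+Z$. The inclusion $E'\subseteq\n^+E'+Z$ involves only finitely many blocks. Iterating it gives $E'\subseteq Z$, so $H_\ev=Z$.

It follows that $\g_\ev=\n$. For odd $n$ this is clear, since $H_\ev=0$. For even $n$, Eq.~\eqref{eq:3} writes a block with an entry in $Z$ as a sum of blocks with at least $n-2\geq2$ odd entries.

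If $B_i$ is odd, then $B_iH_\ev\subseteq\g_\ev E_\od$. Therefore
$$H_\od=\n E_\od+\sum_{B_i\text{ even}}B_iH_\od.$$
As before, Lemma~\ref{lem:nil} gives first $H_\od=\n^+E_\od$ and then $E_\od\subseteq\{0\}$. So $H_\od=0$, a contradiction.
\end{proof}

For a functional $\beta$ on $L$, let $d\beta$ be the $n$-form $\beta([\cdot,\dots,\cdot])$. The {\bf rank} of a form is the codimension of its kernel. Put
$$C(L)=\{\beta\in L^*\mid\dim\beta\g<\infty\}.$$
This is the set of $\beta$ for which $d\beta$ has finite rank. It is a right $A$-module, because $\beta D\g\subseteq\beta\g D+\beta\g$ for $D\in\g$.

\begin{pro}\label{pro:socle}
Let $H$ be a simple $n$-Lie algebra over $K$ with $\operatorname{End}_AH=K$. If $A$ contains a nonzero operator of finite rank, then $C(H)\neq0$.
\end{pro}

\begin{proof}
By the density theorem there is $\beta\neq0$ such that $A$ contains $x\mapsto\beta(x)v$ for every $v\in H$. Let $E$ be the set of entries of the blocks $P_j,P_j'$ in Lemma~\ref{lem:finite}. Call a bilinear map {\bf reduced} if it has the form
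$$(x,x')\mapsto[X',bx,b'x',e],\qquad X'\in H^{n-3},\quad b,b'\in A,\quad e\in E.$$

Fix $X'$ and write $\{x,x',c\}=[X',x,x',c]$. Let $P$ be a block with entries in $E$. By Eq.~\eqref{eq:2} and skew-symmetry,
$$\{x,x',Pc\}\equiv-\{Px,x',c\},\qquad\{x,x',Pc\}\equiv-\{x,Px',c\},$$
each up to a sum of $n-1$ reduced maps. So both $\{x,x',PP'c\}$ and $\{x,x',P'Pc\}$ are congruent to $\{Px,P'x',c\}$. By Lemma~\ref{lem:finite}, for every $c\in H$ the map $\{\cdot,\cdot,c\}$ is a sum of a bounded number of reduced maps.

For $e\in E$, apply the operator $\beta(\cdot)e\in A$ to $[X,x,x']$ and expand by the Leibniz rule. We obtain
\begin{equation}\label{eq:loop}
d\beta(X,x,x')\,e=\sum_{j=1}^s[X_j',b_jx,b_j'x',e_j],\qquad\forall x,x'\in H,
\end{equation}
with $e_j\in E$ and with $s$ independent of $X\in H^{n-2}$ and $e$. Suppose that $d\beta(X,x_i,x'_j)=\delta_{ij}$ for $1\leq i,j\leq r$. Take distinct odd generators $\theta_i,\theta_i'$ of $\Lambda$ and put
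$$y=\sum x_i\theta_i,\qquad y'=\sum x_i'\theta_i',\qquad t=\sum\theta_i\theta_i'.$$
Eq.~\eqref{eq:loop} gives $te=\sum_j\rho(X_j',b_jy,b_j'y')e_j$ in $H\ot\Lambda$. Iterating and using $t^r\neq0$, Lemma~\ref{lem:nil} yields $r<\nu(s|E|)$. So the $2$-forms $d\beta(X,\cdot,\cdot)$ have bounded rank.

It remains to see that an alternating $k$-form $\omega$, $k\geq3$, has bounded rank if all its contractions $\iota_y\omega$ have rank at most $r$. Choose $y_0$ with $\iota_{y_0}\omega$ of maximal rank, and let $H'$ be its kernel. The pencil of linear maps $x\mapsto\iota_x\iota_{y_0+\lambda y}\omega$ has maximal rank at $\lambda=0$. Hence, for $x\in H'$, the form $\iota_x\iota_y\omega$ lies in the image of the map at $\lambda=0$. So $\omega$ vanishes when two of its arguments lie in $H'$, and its rank is at most $r+\binom r{k-1}$. By induction, $d\beta$ has finite rank.
\end{proof}

\section{Multilinear growth and prime superalgebras}
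\label{sec:growth}

We now bound the size of the free $n$-Lie algebra, and use the bound to find operators of finite rank.

\subsection{The free $n$-Lie algebra}

\begin{thm}\label{thm:growth}
Let $c_N$ be the dimension of the multilinear part of degree $N$ of the free $n$-Lie algebra. Then $\sum c_Nt^N/N!$ is an entire function.
\end{thm}

\begin{proof}
The number $\alpha_N=c_{N+1}$ is the dimension of the space of multilinear operator polynomials in $N$ variables. This space is spanned by words in blocks of variables. Mark one variable $z$. Let $\mathcal F_l$ be the span of the words in which at most $l$ blocks stand to the right of the block containing $z$. By Eq.~\eqref{eq:2} and induction on $j$,
\begin{equation}\label{eq:lead}
\rho\bigl(X,\rho(Y_j)\cdots\rho(Y_1)z\bigr)\equiv(-1)^j\rho(X,z)\rho(Y_1)\cdots\rho(Y_j)\pmod{\mathcal F_{j-1}}.
\end{equation}
Put $w=\rho(Y_{j-1})\cdots\rho(Y_1)z$, and let $X'$ have $n-3$ entries. Eqs.~\eqref{eq:1} and \eqref{eq:2} give
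$$\sum_i\rho(X',w,a_i)D_i=-\sum_iD_i\,\rho(X',w,a_i)\in\mathcal F_{j-1}.$$
Apply Eq.~\eqref{eq:lead} to the left side and multiply by further blocks. We find that the word
\begin{equation}\label{eq:word}
\rho(X,z)\rho(Y_1)\cdots\rho(Y_l)
\end{equation}
vanishes modulo $\mathcal F_{l-1}$ when alternated in one entry of $X$ together with the entries of any one $Y_j$.

The word \eqref{eq:word} has $M=n-2+l(n-1)$ positions other than that of $z$. Let $m_l$ be the dimension of the span, modulo $\mathcal F_{l-1}$, of all such words on a given set of variables. This span is a quotient of the group algebra $K[\mathfrak S_M]$. Fix a position in $X$, and let $\mathcal J$ be the sum of its transpositions with the other $M-1$ positions. Each $Y_j$ contributes $1$, and each other position of $X$ contributes $-1$. So the quotient map kills the image of $\mathcal J-(l-n+3)$.

The Jucys--Murphy element $\mathcal J$ is diagonalizable, and its eigenvalues on the Specht module of shape $\lambda$ are at most $\lambda_1-1$. Put $q=l-n+4$. Then $m_l$ is at most the sum of the squared dimensions of the Specht modules with $\lambda_1\geq q$. By the Robinson--Schensted correspondence, this sum counts the permutations with an increasing subsequence of length $q$. For $q\geq1$ we obtain
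$$\frac{m_l}{M!}\leq\binom Mq\frac1{q!}\leq\frac{2^M}{q!}.$$
Hence $m(t)=\sum_lm_lt^M/M!$ is entire.

Every word containing $z$ is a word without $z$ followed by a word \eqref{eq:word}. Therefore $\alpha_{N+1}\leq\sum_l\binom NMm_l\alpha_{N-M}$. So $\sum\alpha_Nt^N/N!$ is bounded coefficientwise by $\exp\int_0^tm$, which is entire.
\end{proof}

\subsection{Operators of finite rank}

A superalgebra is {\bf prime} if the bracket of any $n$ nonzero ideals is nonzero. A prime superalgebra $V$ over $K$ is {\bf closed} if every $\g$-module map, even or odd, from a nonzero ideal to $V$ is multiplication by a scalar. This notion, and the first step of the next proof, come from the theory of the extended centroid~\cite{EMO}.

\begin{pro}\label{pro:rank}
Let $V$ be a closed prime superalgebra with a nonzero perfect ideal $T$ such that $A^+(T)\subseteq A_m$. Then there are a nonzero ideal $I\subseteq T$ and a multilinear operator polynomial $u(x_1,\dots,x_p)$ with the following properties.
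\begin{enumerate}
\item $u(J,\dots,J)J\neq0$ for every nonzero ideal $J$.
\item On $I$ there is a finite decomposition $u(x)z=\sum_ih_i(x)\beta_i(x,z)$. Here $h_i$ and $\beta_i$ are homogeneous multilinear maps with values in $V$ and in $K$ respectively, depending on complementary subsets of $x_1,\dots,x_p$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1.} If $x_1,\dots,x_r$ are linearly independent, some $a\in A$ kills $x_2,\dots,x_r$ but not $x_1$. Indeed, let $\mathfrak a$ be the annihilator of $x_3,\dots,x_r$. By induction $\mathfrak ax_2\neq0$. If the assertion failed, then $ax_2\mapsto\pm ax_1$ would be a module map on the ideal $\mathfrak ax_2$. Then $\mathfrak a(x_1-\lambda x_2)=0$ for a scalar $\lambda$, contrary to the induction hypothesis.

For $1\leq l\leq m+1$ put
$$\Phi_l(x\ot x')=[X,\rho(Y_1)\cdots\rho(Y_l)x,x'].$$
This involves $d_l=n-2+l(n-1)$ auxiliary variables. We claim that, for $0\neq\tau\in V\ot V$ and any nonzero ideal $J$, some $\Phi_l(\tau)$ is nonzero for values of these variables in $J$.

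Write $\tau=\sum x_i\ot x_i'$ with the $x_i$ independent and $x_1'\neq0$, and choose $a$ as above. By primeness, $J'=\g(J^{(m)})A^+(T)ax_1$ is a nonzero ideal, and $[J,\dots,J,J',x_1']\neq0$. The operators in $\g(J^{(m)})A^+(T)a$ kill $x_2,\dots,x_r$. By Lemma~\ref{lem:absorb} they lie in $\sum_{l=1}^{m+1}\g(J)^l$. This proves the claim.

\emph{Step 2.} Call a multilinear map {\bf negligible} if it vanishes when all its arguments lie in some nonzero ideal. For a set $\sigma$ of variables, let $P(\sigma)$ be the space of multilinear polynomials in $\sigma$ modulo the negligible ones. Its dimension $p_{|\sigma|}$ is at most $c_{|\sigma|}$. Consider the evaluation map
$$\Theta_N:\bigoplus_{\emptyset\neq\sigma\subsetneq\{1,\dots,N\}}P(\sigma)\ot P(\sigma^c)\longrightarrow\operatorname{Hom}(V^{\ot N},V\ot V)/(\text{negligible maps}).$$
It is injective on each summand, since the two factors use disjoint variables.

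Suppose that every $\Theta_N$ is injective. Step 1 then gives $\binom{2N}Np_N^2\leq\sum_lp_{2N+d_l}$. With $\gamma_N=p_N/N!$ and $d=d_{m+1}$, this implies
$$\gamma_N^2\leq(2N+d)^d\sum_l\gamma_{2N+d_l}.$$
Start from $N_0=1$, where $\gamma_1=1$. We can choose $N_{i+1}\in[2N_i,2N_i+d]$ such that $\log\gamma_{N_{i+1}}\geq2\log\gamma_{N_i}-O(i+1)$. Then $\log\gamma_{N_i}\geq-\kappa2^i\geq-\kappa N_i$ for a constant $\kappa>0$. This contradicts Theorem~\ref{thm:growth}.

\emph{Step 3.} Take a nonzero element $\sum\tau_\sigma$ of the kernel of some $\Theta_N$, with the least number of nonzero summands. It vanishes on a nonzero ideal $I\subseteq T$. Some variable $z$ belongs to some, but not all, of the sets $\sigma$ that occur. By minimality, $\tau'=\sum_{\sigma\ni z}\tau_\sigma$ is not negligible. On $I$ it equals $-\sum_{\sigma\not\ni z}\tau_\sigma$.

Fix values in $I$ of the other variables. As $z$ ranges over $I$, the values of $\tau'$ lie in $(V\ot E)\cap(E'\ot V)=E'\ot E$, where $E$ and $E'$ have bounded dimension. By Step 1, some $\Phi_l\circ\tau'$ is not negligible. Write it as $u(x)z$. Then (a) holds, and the operators $u(x)|_I$, $x\in I^p$, have bounded rank.

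\emph{Step 4.} We deduce (b) by the Schur complement device, as in~\cite{CM}. Fix the parities of all variables. Choose $x^0$ for which $u(x^0)|_I$ has maximal rank $r$. Choose linear maps $\iota:K^r\to I$ and $\pi:V\to K^r$ with $\pi u(x^0)\iota$ invertible. Put $u_t=u(x_1^0+t_1x_1,\dots,x_p^0+t_px_p)$. Its rank on $I$ is $r$, so
$$u_t=(u_t\iota)\,(\pi u_t\iota)^{-1}(\pi u_t)$$
over $K[[t_1,\dots,t_p]]$. The coefficient of $t_1\cdots t_p$ gives (b).
\end{proof}

\section{From Pl\"ucker relations to standard algebras}
\label{sec:points}

In this section we construct homomorphisms to standard algebras. The passage from the graded algebra of $A$ to subalgebras of finite codimension follows Razmyslov's method for Lie algebras~\cite{Ra}. The completion argument is in the spirit of Guillemin~\cite{Gu}.

\subsection{Points}

\begin{defi}
A {\bf point} of a superalgebra $L$ over $K$ is a nonzero even alternating $(n-1)$-form $\xi$ on $L$ such that
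\begin{align}
\sum_i(-1)^i\xi(a_1,\dots,\widehat{a_i},\dots,a_n)\,\xi(X,a_i)&=0,\label{eq:P1}\\
\xi(X',[a],y)&=\sum_i\xi(X',D_iy,a_i),\label{eq:P2}
\end{align}
for all $a\in L^n$, $X\in L^{n-2}$, $X'\in L^{n-3}$ and $y\in L$.
\end{defi}

The algebra $\operatorname{gr}A=\bigoplus A_m/A_{m-1}$ is supercommutative. By Eqs.~\eqref{eq:1} and \eqref{eq:2}, the symbols of the blocks satisfy Eqs.~\eqref{eq:P1} and \eqref{eq:P2} in it.

\begin{pro}\label{pro:point}
If a point $\xi$ has nonzero restriction to an ideal $T$, then some $\alpha\in C(L)$ is nonzero on $T$.
\end{pro}

\begin{proof}
First, $\xi$ vanishes whenever an argument is odd. Otherwise polarization gives a nonzero value $\xi(y,\dots,y,e)$, with $r\geq1$ copies of an odd $y$ and with $e$ a tuple of even elements. Eq.~\eqref{eq:P1} would then give $(r+1)\xi(y,\dots,y,e)^2=0$.

By the Pl\"ucker relations \eqref{eq:P1}, $\xi=\alpha_1\wedge\dots\wedge\alpha_{n-1}$ with even functionals $\alpha_i$. Let $U$ be their span and $L^\circ$ their common kernel. Choose even vectors $e_i$ dual to the $\alpha_i$. Every nonzero element of $U$ is nonzero on $T$. Taking $X'$ among the $e_i$ in Eq.~\eqref{eq:P2} gives
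\begin{equation}\label{eq:sym}
d\alpha\wedge\beta=d\beta\wedge\alpha,\qquad\forall\alpha,\beta\in U.
\end{equation}

Fix $r\geq3$ arguments of $d\alpha$ in $L^\circ$, and restrict the others to the span of the $e_i$. This defines a linear map $\psi:U\to\bigwedge^{n-r}U$ with $\psi(\alpha)\wedge\beta=\psi(\beta)\wedge\alpha$. Then $\psi(\alpha)\wedge\alpha\wedge\beta=0$ for all $\beta$. Since $n-r+1<\dim U$, we get $\psi(\alpha)\wedge\alpha=0$. Polarizing gives $\psi(\alpha)\wedge\beta=0$, so $\psi=0$. Thus $d\alpha$ vanishes when three of its arguments lie in $L^\circ$.

For $x,y\in L^\circ$, define a bilinear form on $U$ by
$$M_{x,y}(\alpha,\beta)=(d\alpha\wedge\beta)(e_1,\dots,e_{n-1},x,y).$$
It is symmetric by Eq.~\eqref{eq:sym}, and it is zero unless $x,y$ have the same parity. The block $R(x,y)=\rho(e_3,\dots,e_{n-1},x,y)$ preserves $L^\circ$ and kills $e_3,\dots,e_{n-1}$. On the two-dimensional quotient of $L$ by these, it acts by
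\begin{equation}\label{eq:matrix}
\pm\begin{pmatrix}M_{12}&-M_{11}\\M_{22}&-M_{12}\end{pmatrix},\qquad M_{ij}=M_{x,y}(\alpha_i,\alpha_j).
\end{equation}

Choose a graded subspace $L'\subseteq L^\circ$ of finite codimension for which the span $\mathfrak m$ of the $M_{x,y}$, $x,y\in L'$, is minimal. Let $x,y\in L'$ have the same parity, and put
$$L''=\{w\in L'\mid M_{x,w}=M_{y,w}=0\}.$$
For $x',y'\in L''$ of the same parity, compare Eqs.~\eqref{eq:1} and \eqref{eq:2} for $a=(x,y,x')$ and $X=y'$, in the $3$-Lie superalgebra obtained by fixing $e_3,\dots,e_{n-1}$. On the two-dimensional quotient the mixed terms vanish, leaving
$$R(x,y)R(x',y')+R(x',y')R(x,y)=0.$$
By minimality the forms $M_{x',y'}$ span $\mathfrak m$. Hence the matrix \eqref{eq:matrix} has square zero for every $M\in\mathfrak m$, that is, $M_{11}M_{22}=M_{12}^2$.

This holds in every basis of $U$, so all elements of $\mathfrak m$ have rank at most one. A space of symmetric forms with this property has dimension at most one. As $\dim U\geq2$, some $\alpha\neq0$ lies in the kernel of all $M\in\mathfrak m$. Then $d\alpha$ vanishes when two of its arguments lie in $L'$, so it has finite rank.
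\end{proof}

\subsection{Completions}

We use the classification of Cantarini and Kac~\cite[Theorem 0.1]{CK}: \emph{for $n\geq3$, a simple linearly compact $n$-Lie superalgebra over an algebraically closed field of characteristic zero is isomorphic to a standard algebra.} Here simplicity refers to closed ideals.

\begin{lem}\label{lem:split}
Let a standard algebra $G$ be a closed ideal of a linearly compact superalgebra $R$. Then $R=G\oplus Z$, where $Z=\{r\in R\mid\g(G)r=0\}$ is a closed ideal.
\end{lem}

\begin{proof}
If $D\in\g(G)$ kills $G$, then $D$ commutes with $\g(G)$. So $DR$ is central in $G$, and $D=0$. Thus we may identify $\g(G)$ with its restriction to $G$. We choose a subalgebra $\s\subseteq\g(G)$ as follows.
\begin{enumerate}
\item For $O^n$, take $\s=\g(G)=\mathfrak{so}_{n+1}$.
\item For $S^n$, take the linear vector fields $\mathfrak{sl}_n$.
\item For $W^n$, take the line spanned by $x_1\partial_1-\frac1{n-1}$. It lies in $\g(G)$, since $\rho(x_1,\dots,x_{n-1})=\pm(\sum x_i\partial_i-1)$ and the blocks with an entry $1$ give $\mathfrak{sl}_{n-1}$.
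\item For $SW^n$, take the constant matrices $\mathfrak{sl}_{n-1}$. For $i\neq j$, the matrix unit $E_{ij}$ is, up to sign, the block with entries $xe_i$ and $e_k$, $k\neq j$.
\end{enumerate}
In each case $G$ is a product of nontrivial irreducible finite-dimensional $\s$-modules, so $H^1(\s,G)=0$. Given $r\in R$, we can therefore subtract an element of $G$ and assume that $\s r=0$. Then $D\mapsto Dr$ is an $\s$-module map from $\g(G)$ to $G$. For $O^n$ it is zero.

In the other cases, the span of the blocks with polynomial entries has no irreducible constituent in common with $G$. For $S^n$ these blocks are divergence-free fields, with highest weights $j\omega_1+\omega_{n-1}$, whereas $G$ has highest weights $j\omega_1$. For $W^n$ the eigenvalues are integers on the blocks and nonintegers on $G$. For $SW^n$ the blocks give trivial and adjoint modules, whereas $G$ gives natural modules. By continuity $\g(G)r=0$. Finally, $G\cap Z=0$.
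\end{proof}

\begin{pro}\label{pro:complete}
Let $L$ be a superalgebra over an algebraically closed field and let $T$ be a perfect ideal. Suppose that $C(T)\neq0$. Then there is a homomorphism, nonzero on $T$, from $L$ to a standard algebra that satisfies all multilinear identities of $L$.
\end{pro}

\begin{proof}
We first pass from $T$ to $L$. Let $\gamma\in C(T)$ and let $T'\subseteq T$ be the kernel of $d\gamma$. By Eq.~\eqref{eq:2} and perfectness, $\gamma([T',T,\dots,T,L])=0$. Hence $\gamma\g(T)$ is a finite-dimensional subspace of $L^*$. Its restriction to $T$ lies in $C(T)$, so $\gamma\g(T)^2$ is finite-dimensional too. Lemma~\ref{lem:absorb} now gives $\gamma\g(T)\subseteq C(L)$. Thus there is a homogeneous $\beta\in C(L)$ with $\beta(T)\neq0$.

The spaces $C_j=\beta A_j$ are finite-dimensional, and $dC_j\subseteq\bigwedge^nC_{j+1}$. So $R=(\bigcup C_j)^*$ is a linearly compact superalgebra, and the natural homomorphism $L\to R$ has dense image. Let $R_j=C_j^\perp$. Then $\g R_j\subseteq R_{j-1}$ and $[R_1,R,\dots,R]\subseteq R_0$. We claim that
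\begin{equation}\label{eq:filt}
[R_j,R_1,\dots,R_1]\subseteq R_{j+1},\qquad j\geq1.
\end{equation}
Indeed, apply at most $j+1$ blocks to such a bracket and expand by the Leibniz rule. Moving all arguments out of $R_1$ requires at least $j+n-1\geq j+2$ blocks. So every term lies in $R_0$.

Let $M$ be the closure of the image of $T$, and put $M_j=M\cap R_j$. Then $M\neq0$, and $M^{(1)}$ is dense in $M$. If a closed ideal $I$ of $M$ satisfies $I+M_1=M$, then Eq.~\eqref{eq:filt} gives $I+M_j=M$ for all $j$, so $I=M$. Since $M/M_1$ is finite-dimensional, Zorn's lemma provides a maximal proper closed ideal $I$ of $M$. By the classification, $G=M/I$ is a standard algebra. It satisfies the multilinear identities of $L$.

Let $x\in I$ and $D\in\g(R)$. Lemma~\ref{lem:absorb} gives $\g(M^{(1)})Dx\subseteq I$. So $Dx$ is central in $M/I$, whence $Dx\in I$. Thus $I$ is an ideal of $R$. Applying Lemma~\ref{lem:split} to $R/I$ gives a projection $R\to G$. The composite $L\to G$ is nonzero on $T$, whose image is dense in $M$.
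\end{proof}

\section{Solvability of verbal ideals}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}. The last tool we need turns a long product of different values of a polynomial into a product in which a few values are repeated.

\subsection{Identification of variables}

The first half of the following proof is the argument with rows and columns used by Zelmanov~\cite{Ze} and, for commutative algebras, by Snowden~\cite{Sn}. The second half controls the positions of the repeated values.

\begin{lem}\label{lem:ident}
For all $d,q\geq1$ there is $N$ with the following property. Let $F$ be a homogeneous $d$-linear map on a superspace $U$, and let $E$ be the span of its values. Let $\varphi$ be a nonzero homogeneous multilinear map on $E^{qN}$, whose arguments are divided into $q$ groups of $N$. Then there are $2^d$ values $b_s$ of $F$ on $U\ot\Lambda$, and a tuple of arguments in $E\ot\Lambda$ on which $\varphi$ is nonzero, such that every group contains one of the $b_s$.
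\end{lem}

\begin{proof}
Substitute a copy of $F$ for each argument of $\varphi$, and choose entries giving a nonzero result. We treat the $d$ slots of $F$ in turn. It suffices to prove the following for one slot: \emph{for every $r$ there is $t$ such that, if $t^2$ copies are marked in each group, the entries in this slot can be changed, keeping the result nonzero, so that $r$ marked copies in each group have a common entry, taken from a pair $z_\ev,z_\od$ independent of the group.} We then mark only these copies and pass to the next slot.

Every partition of $t^2$ has a row or a column of length at least $t$. So the symmetrizers and antisymmetrizers on $t$-element subsets generate $K[\mathfrak S_{t^2}]$ as a right ideal. Hence, keeping the result nonzero, we may assume that $t$ marked entries $x_1,\dots,x_t$ of the $i$-th group are symmetrized or antisymmetrized, with Koszul signs. Such a tensor is, up to a nonzero factor, the coefficient of $\theta_1\cdots\theta_t$ in $X_i^{\ot t}$, where $X_i=\sum x_j\theta_j$. Here the $\theta_j$ are new generators of $\Lambda$, with parities making $X_i$ even in the first case and odd in the second. So we may assume that these $t$ entries all equal $X_i$.

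Now ignore the grading, and regard $X_1^{\ot t}\ot\dots\ot X_q^{\ot t}$ as an element of $\operatorname{Sym}(K^q)^{\ot q}$, with the $X_i$ as a basis of $K^q$. The elements $z^{2r}\ot\dots\ot z^{2r}$, $z\in K^q$, have no common zero on $(\mathbb P^{q-1})^q$. By the Nullstellensatz, the ideal they generate contains $(X_1\ot\dots\ot X_q)^t$ for some $t$ depending only on $q$ and $r$. So our tensor is a combination of pure tensors, each having one vector $z$ in $2r$ positions of every group. One of these gives a nonzero result. Expanding $z=z_\ev+z_\od$ leaves $r$ equal entries in each group.
\end{proof}

\subsection{The two cases}

If $f$ does not vanish on a standard algebra $G$, then $f(G)$ is dense in $G$, and so it is not solvable. Thus (a) implies (b) in Theorem~\ref{thm:main}.

From now on suppose that (a) fails. We must find a standard $G\in\cV$ with $f(G)\neq0$. The multilinear identities of a standard algebra can be checked on monomials, so we may extend the base field freely.

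A superalgebra is said to lie in $\cV$ if it satisfies the multilinear identities of $\cV$ with Koszul signs. A pair $(L,T)$ is {\bf admissible} if $L\in\cV$ and $T\subseteq f(L)$ is a nonzero perfect ideal. The ideal generated by $T$ in a larger superalgebra of $\cV$ again gives an admissible pair. By Proposition~\ref{pro:complete}, \emph{it suffices to find an admissible pair with $C(T)\neq0$ over an algebraically closed field.}

Define multilinear polynomials, using disjoint sets of variables, by
$$f_0=f,\qquad f_{j+1}=[f_j,\dots,f_j,[f_j,\dots,f_j,f]].$$
Then $f(L)^{(2j)}\subseteq f_j(L)\subseteq f(L)$, so no $f_j$ is an identity of $\cV$. Ultraproducts are taken over a fixed nonprincipal ultrafilter on the positive integers.

\begin{lem}\label{lem:perfect}
Let $v_j$ be a value of $f_j$ in $L_j$. In the ultraproduct $L$ of the $L_j$, the element $v=(v_j)$ lies in a perfect ideal contained in $f(L)$.
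\end{lem}

\begin{proof}
We have $v=\rho(Y)\rho(Y')f(x)$, where the entries of $Y$ and $Y'$ are sequences of values of $f_{j-1}$. Decompose these entries in the same way, and continue. Let $T$ be the ideal generated by $v$ and all the entries so obtained. Each generator lies in $f(L)\cap T^{(1)}$.
\end{proof}

\noindent{\bf Case 1.} \emph{For all $j$ and $m$ there is a superalgebra $L\in\cV$ with $\g(f_j(L))^m\not\subseteq A_{m-1}$.}

Fix $j$. Let $F$ be the symbol of $\rho(f_j,\dots,f_j)$ in $\operatorname{gr}A$, and let $d$ be its number of variables. Apply Lemma~\ref{lem:ident} with $q=2^dj$ and with $\varphi$ the product in $\operatorname{gr}A$, choosing $L$ for $m=qN$. We obtain $n-1$ values of $f_j$ in $L_j=L\ot\Lambda$ whose symbol $b_j\in Q_j=\operatorname{gr}A\ot\Lambda$ satisfies $b_j^j\neq0$.

Let $\widetilde L$ and $\widetilde Q$ be the ultraproducts of the $L_j$ and of the $Q_j$. The element $(b_j)$ of the supercommutative algebra $\widetilde Q$ is not nilpotent. So it survives under a homomorphism to an algebraically closed field $K'$. Composing with the symbol map gives a point of $\widetilde L\ot K'$. By Lemma~\ref{lem:perfect}, it is nonzero on a perfect ideal $T\subseteq f(\widetilde L\ot K')$. Proposition~\ref{pro:point} gives $C(T)\neq0$, as required.

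\smallskip
\noindent{\bf Case 2.} \emph{For some $j$ and $m$ we have $\g(f_j(L))^m\subseteq A_{m-1}$ for all superalgebras $L\in\cV$.}

Replace $f$ by $f_j$. For an admissible pair, Lemma~\ref{lem:absorb} gives
$$\g(T)^{m+1}\subseteq\g(T)A_{m-1}\subseteq\sum_{l=1}^m\g(T)^l.$$
Hence
\begin{equation}\label{eq:bounded}
A^+(T)\subseteq\g+\dots+\g^m\qquad\text{for every admissible pair }(L,T).
\end{equation}
We assume this for the rest of the section.

\subsection{Construction of prime superalgebras}

\begin{lem}\label{lem:start}
There are an admissible pair $(L,T)$ and an element $v\in T$ such that the ideal $Av$ is not solvable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:perfect}, some admissible pair $(L,T)$ exists. Fix $j$, let $d$ be the degree of $f_j$, and put $\ell=2^dj$. Since $T$ is perfect, $T\subseteq f_j(L)$.

Consider the fully iterated bracket of depth $\ell$. Let each of its $q=n^\ell$ arguments be a block from $\g(T)$ applied to a long monomial in elements of $T$. By perfectness these can be chosen so that the result is nonzero. Apply Lemma~\ref{lem:ident} with $F=f_j$, taking one group from each long monomial. We obtain $2^d$ values $b_s$ of $f_j$ in $L\ot\Lambda$ such that the ideals $J_s=A^+(T\ot\Lambda)b_s$ satisfy $(\sum J_s)^{(\ell)}\neq0$.

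Derived length is subadditive for sums of ideals, so $J_s^{(j)}\neq0$ for some $s$. Put $v_j=b_s$. By Eq.~\eqref{eq:bounded}, $J_s\subseteq A_mv_j$. So for each $k\leq j$ there is a nonzero fully iterated bracket of depth $k$, each argument of which is $v_j$ acted on by at most $m$ blocks. For fixed $k$ there are finitely many shapes of such an expression. Hence $v=(v_j)$ generates a nonsolvable ideal in the ultraproduct. Now apply Lemma~\ref{lem:perfect}.
\end{proof}

Let $\cU$ be either $\{1\}$ or a finite set of values of an operator polynomial on $L$. Then $\cU$ also acts on every superalgebra to which $L$ is mapped. For an ideal $I$, put $I^\sharp=A\,\cU I^{(1)}$. Call $I$ {\bf $\cU$-persistent} if all the iterates $I^\sharp,I^{\sharp\sharp},\dots$ are nonzero. If a finite sum of ideals is $\cU$-persistent, so is one of the summands.

\begin{lem}\label{lem:prime}
Let $(L,T)$ be admissible, and let $v\in T$ generate a $\cU$-persistent ideal. Put
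$$L^0=L,\qquad L^{i+1}=\prod_{k\geq1}(L^i\ot\Lambda),\qquad L^\infty=\bigcup_iL^i,$$
with the diagonal embeddings. For a large algebraically closed field $K'$, the superalgebra $L^\infty\ot K'$ has a closed prime quotient $V$, with $\dim V<|K'|$, in which $v\neq0$ and $\cU$ kills no nonzero ideal.
\end{lem}

\begin{proof}
We construct $v_0=v$ and $v_i\in L^i$, each generating a $\cU$-persistent ideal, such that $v_{i+1}\in(Av_i)^\sharp$ in $L^{i+1}$.

Given $v_i$, Eq.~\eqref{eq:bounded} applied to the ideal generated by $T$ gives
$$(Av_i)^\sharp\subseteq(\g+\dots+\g^m)v_i.$$
So $(Av_i)^{\sharp\sharp}$ lies in the ideal generated by the elements $u[w_1v_i,\dots,w_nv_i]$, where $u\in\cU$ and each $w_l$ is a product of between $1$ and $m$ blocks. These are the values of finitely many multilinear maps in the entries of the blocks. For one such map $F$, say in $d$ variables, the span $E$ of the values generates a $\cU$-persistent ideal.

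Fix $k$. For large $k'$, take a nonzero monomial in the $(k+k')$-th iterate of $AE$. It is a multilinear function of $n^{k+k'}$ elements of $E$. Group these according to the $n^k$ submonomials at depth $k$. Lemma~\ref{lem:ident} gives $2^d$ values of $F$ in $L^i\ot\Lambda$ that generate an ideal with nonzero $k$-th iterate.

Assemble these values, for all $k$, into $2^d$ elements of $L^{i+1}$. Their homogeneous components lie in $(Av_i)^\sharp$. Projection to the factors shows that together they generate a $\cU$-persistent ideal. So one of them can be taken as $v_{i+1}$.

Choose $K'$ uncountable with $|K'|>\dim L^\infty$. Let $V$ be the quotient of $L^\infty\ot K'$ by an ideal maximal among those containing no $v_i$. Every nonzero ideal of $V$ contains $v_i$ for all large $i$. Hence $V$ is prime, and $\cU$ kills no nonzero ideal.

It remains to show that $V$ is closed. Let $\gamma:J\to V$ be a homogeneous module map on a nonzero ideal. It can be pulled out of any argument of a bracket that lies in $J$. Thus $[\ker\gamma,\gamma J,V,\dots,V]=0$, so $\gamma$ is zero or injective. If $\gamma$ is odd, pulling it out of two arguments in both orders shows that $\gamma^2$ kills a nonzero ideal, so $\gamma=0$.

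The even maps, identified when they agree on a nonzero ideal, form a division algebra over $K'$. Each of them is determined by its value on some $v_i$. So this division algebra has dimension less than $|K'|$, and therefore equals $K'$.
\end{proof}

\subsection{End of the proof}

Apply Lemmas~\ref{lem:start} and \ref{lem:prime} with $\cU=\{1\}$. We obtain an admissible pair $(V,T)$ with $V$ closed and prime, and we take its field as the new base field. By Eq.~\eqref{eq:bounded}, Proposition~\ref{pro:rank} provides $I$ and $u$. We may assume that $I=Av$ for some $v$.

Each operator $u(x)$, $x\in I^p$, has finite rank on $I$, but it might kill a smaller ideal. We remove this defect by using Lemma~\ref{lem:prime} a second time.

Let $E$ be the span of these operators. Since $[\g,E]\subseteq E$, Proposition~\ref{pro:rank}(a) shows that $EJ$ is a nonzero ideal for every nonzero ideal $J\subseteq I$. Fix $k$. There is then a nonzero fully iterated bracket of depth $k$ in elements of $I$, with an arbitrarily long product of operators from $E$ inserted at every vertex. Apply Lemma~\ref{lem:ident} with $F=u$ and one group for each vertex. We get a set of $2^p$ values of $u$ on $I\ot\Lambda$, with respect to which the $k$-th iterate of the ideal of $V\ot\Lambda$ generated by $v$ is nonzero.

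Assemble these values over all $k$ in $L=\prod_k(V\ot\Lambda)$, and split their arguments into homogeneous components. We obtain a finite set $\cU$ of values of $u$ on $I^0=\prod_k(I\ot\Lambda)$ such that $v$ generates a $\cU$-persistent ideal of $L$. Let $V'$ be the closed prime superalgebra over $K'$ given by Lemma~\ref{lem:prime}.

Define ideals $I^i\subseteq L^i$, and supercommutative algebras $\Lambda^i$ acting on $L^i$, by
$$I^{i+1}=\prod(I^i\ot\Lambda),\qquad\Lambda^0=\prod\Lambda,\qquad\Lambda^{i+1}=\prod(\Lambda^i\ot\Lambda).$$
The decomposition in Proposition~\ref{pro:rank}(b) extends to each $I^i$, the scalar factors now taking values in $\Lambda^i$. Let $\mathcal N$ be the kernel of the map onto $V'$, and let $\lambda\in\Lambda^i$. Then $\g\lambda\mathcal N\subseteq\mathcal N$. As $V'$ has zero center, $\lambda\mathcal N\subseteq\mathcal N$. So $\lambda$ induces a module map of $V'$, which is a scalar.

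Consequently every element of $\cU$ has finite rank on the ideal of $V'$ spanned by the images of the $I^i$. By Lemma~\ref{lem:prime} and primeness, some $u_0\in\cU$ kills no nonzero ideal of $V'$.

Choose a nonzero ideal $J$ for which $u_0J$ has the least possible finite dimension. Every nonzero ideal inside $J$ contains $u_0J$. Therefore $H=Au_0J$ is a minimal ideal. By primeness it is perfect and lies in every nonzero ideal. In particular $H\subseteq Av\subseteq f(V')$, so $(V',H)$ is admissible.

By Lemma~\ref{lem:absorb}, $A^+(H)$ is an ideal of $A$. So $A^+(H)x=H$ for every nonzero $x\in H$, and $H$ is a simple superalgebra. By Theorem~\ref{thm:even}, it is an ordinary $n$-Lie algebra. The subspace $A^+(H)u_0\subseteq A^+(H)$ contains operators of finite nonzero rank on $H$. Since $\dim H<|K'|$, the commutant of $A^+(H)$ on $H$ is $K'$. Proposition~\ref{pro:socle} gives $C(H)\neq0$.

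This proves the equivalence in Theorem~\ref{thm:main}. The last assertion of that theorem follows from Lemma~\ref{lem:embed} below. \qed

\section{Varieties of $n$-Lie algebras and Poisson constructions}
\label{sec:cons}

We finish by drawing consequences of Theorem~\ref{thm:main} and relating it to the constructions of~\cite{BBGW,Dz}.

\subsection{Jacobian identities}

We include a proof of the following elementary fact. See~\cite{CCOT} for embeddings of this kind in a broader setting.

\begin{lem}\label{lem:embed}
Every standard algebra embeds in $S^n$.
\end{lem}

\begin{proof}
For $SW^n$, use the variables $t_1,\dots,t_{n-1},x$ and send $(g_1,\dots,g_{n-1})$ to $\sum g_i(x)t_i$. For $W^n$, use the variables $s,x_1,\dots,x_{n-1}$ and send $g$ to $(1+(n-1)s)^{1/(n-1)}g$.

For $O^n$, put $w=(1-\sum x_i^2)^{1/2}$. The series $x_1,\dots,x_n,w$ span a copy of $O^n$ under the bracket $w\det(\partial_if_j)$. This is the Jacobian bracket in the coordinates $\int_0^{x_1}w^{-1}dx_1,x_2,\dots,x_n$.

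In each case the image contains no nonzero constant.
\end{proof}

\begin{cor}\label{co:semiprime}
An $n$-Lie algebra with no nonzero solvable ideal satisfies all identities of $S^n$. In particular, the dimension of its space of multilinear polynomial operations of degree $N$ grows at most exponentially in $N$.
\end{cor}

\begin{proof}
In characteristic zero, all identities follow from multilinear ones, so the first assertion follows from Theorem~\ref{thm:main}. On $S^n$, a multilinear polynomial of degree $N$ with $k\leq N$ brackets is given by a form of degree $nk$ in $nN$ derivative symbols. The space of such forms has dimension at most $4^{nN}$.
\end{proof}

The solvable ideal in Theorem~\ref{thm:main} cannot be omitted.

\begin{ex}
If $L$ is a $k$-Lie algebra, then $L\oplus Ke$ is a $(k+1)$-Lie algebra with $[e,x_1,\dots,x_k]=[x_1,\dots,x_k]$ and $[L,\dots,L]=0$. Starting from a free Lie algebra of infinite rank and iterating, we obtain an $n$-Lie algebra of derived length two. It has at least $j!$ independent multilinear operations of degree $(n-1)j+1$. So it does not satisfy all identities of $S^n$.
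\end{ex}

\subsection{Verbally prime varieties}

A nonzero variety is {\bf verbally prime} if, in its free algebra of countable rank, the bracket of any $n$ nonzero verbal ideals is nonzero. It is {\bf verbally semiprime} if this algebra has no nonzero solvable verbal ideal.

\begin{cor}\label{co:prime}
Let $n\geq3$.
\begin{enumerate}
\item The verbally prime varieties of $n$-Lie algebras are exactly those generated by one of $O^n$, $S^n$, $W^n$, $SW^n$.
\item Every verbally semiprime variety is generated by the standard algebras it contains.
\item A variety is solvable if and only if it contains no standard algebra.
\item For every $r$ there is $\ell$ such that an $n$-Lie algebra $L$ with $\rho(X)^r=0$ for all $X\in L^{n-1}$ has $L^{(\ell)}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Item (b) is immediate from Theorem~\ref{thm:main}. In a verbally prime variety, the ideals of identities of its standard algebras therefore have zero intersection, so one of them is zero. Conversely, a nonzero verbal ideal has dense values in a standard algebra, so the variety generated by that algebra is verbally prime. This proves (a).

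Item (c) is the case $f=[x_1,\dots,x_n]$. For (d), note that $O^n$ has a block acting as a plane rotation, and each of the other standard algebras has a block equal to a partial derivative. None of these is nilpotent.
\end{proof}

\subsection{Transposed Poisson algebras and $3$-Lie algebras}

A {\bf transposed Poisson algebra}~\cite{BBGW} is a commutative associative algebra with a Lie bracket satisfying $2z[x,y]=[zx,y]+[x,zy]$. For a linear operator $\phi$, put
\begin{equation}\label{eq:ternary}
[x,y,z]=\phi(x)[y,z]+\phi(y)[z,x]+\phi(z)[x,y].
\end{equation}
By \cite{Dz} and \cite[Section 4]{BBGW}, this is a $3$-Lie bracket in three situations. Each of them produces one of the infinite-dimensional standard algebras.

\begin{ex}
\begin{enumerate}
\item \emph{A derivation of a strong Poisson algebra.} Take $K[[x_1,x_2,x_3]]$ with $[g,h]=\partial_1g\,\partial_2h-\partial_2g\,\partial_1h$ and $\phi=\partial_3$. Modulo constants, this gives $S^3$.
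\item \emph{A derivation of a transposed Poisson algebra.} Take $K[[x_1,x_2]]$ with $[g,h]=g\partial_1h-h\partial_1g$ and $\phi=\partial_2$. This gives $W^3$. The span of $1,x_1,x_2,x_1x_2$ is a form of $O^3$.
\item \emph{An involution of a transposed Poisson algebra that reverses the bracket.} Take $K[[x]]\times K[[x]]$ with $[g,h]=gDh-hDg$, where $D=(-\partial,\partial)$, and let $\phi$ exchange the factors. This gives $SW^3$.
\end{enumerate}
\end{ex}

By Corollary~\ref{co:prime}, these examples generate all verbally prime varieties of $3$-Lie algebras. In this sense the constructions by Eq.~\eqref{eq:ternary} are exhaustive.

\begin{rmk}
The bound $\ell$ in Theorem~\ref{thm:main} depends on $f$, and our proof gives no estimate for it. We do not know whether one $\ell$ serves for all identities of $S^n$. Superalgebras with an odd bracket, which are allowed in~\cite{CK}, are not covered by Theorem~\ref{thm:even}.
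\end{rmk}

\end{document}
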